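\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\DL}{\mathcal{D}_{\mathcal L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\kb}{\overline{\kappa}}
\newcommand{\qL}{\mathfrak{q}_{\mathcal L}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[A short proof of the Serrin dichotomy]{A short proof of the Serrin dichotomy for sums of fractional \(p\)-Laplacians}
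\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the inequality
\[
\sum_{i=1}^n(-\Delta_{p_i})^{s_i}u\ge u^q\quad\text{in }\RN,
\]
with \(s_i\in(0,1]\), \(p_i\in(1,\infty)\) and \(s_ip_i<N\), and let \(\kb\) be the largest of the numbers \((N-s_ip_i)/(p_i-1)\). Del Pezzo, Pichucho and Quaas proved that it has positive continuous weak solutions if \(q>N/\kb\) and none if \(0<q<N/\kb\). We give a short and elementary proof of their theorem. Nonexistence comes from a single test function, and existence from an inversion in the kernel. No comparison principle, minimum principle, Harnack inequality, fundamental solution or principal value is used. The same argument covers the endpoint \(q=N/\kb\), recently settled by Zhu, and it does not require \(u\) to be continuous.
\end{abstract}
\maketitle

%=====================================================================
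\section{Introduction}

Liouville-type theorems for the inequality \(-\Delta_pu\ge u^q\) in \(\RN\) are governed by one number, the \emph{Serrin exponent} \(\frac{N(p-1)}{N-p}\), where \(1<p<N\). Positive solutions exist exactly when \(q\) exceeds it. This goes back to Gidas \cite{Gid80} for \(p=2\), and to Mitidieri and Pohozaev \cite{MP99} and Serrin and Zou \cite{SZ02} in general. There are two classical routes to nonexistence. One bounds \(u\) from below by explicit sub-solutions. The other tests the inequality with a negative power of \(u\) times a cut-off function.

\medskip

Both routes have been followed in the nonlocal case. For \(s\in(0,1)\) we normalize the fractional \(p\)-Laplacian, formally, as
\[
(-\Delta_p)^su(x)=2\,\mathrm{P.V.}\!\int_{\RN}\frac{\Psi_p(u(x)-u(y))}{|x-y|^{N+sp}}\,dy,\qquad\Psi_p(t)\coloneqq|t|^{p-2}t,
\]
and we put \((-\Delta_p)^1\coloneqq-\Delta_p\). After the work of Felmer and Quaas \cite{FQ11} on extremal operators, Del Pezzo and Quaas \cite{DPQ26} used comparison to identify the Serrin exponent \(\frac{N(p-1)}{N-sp}\) of \((-\Delta_p)^s\); see also Liu \cite{Liu25}. Kim and Lee \cite{KL26b} took the second route. They proved nonexistence up to and including this exponent for a single operator, assuming only an upper bound on its non-negative kernel.

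\medskip

Among sums, the operator \(-\Delta+(-\Delta)^s\) was treated by Guo, Li and Xie \cite{GLX26}, more general linear sums by Kim and Lee \cite{KL26a}, and the sum of two local operators by Bhakta, Biswas and Filippucci \cite{BBF26}. Del Pezzo, Pichucho and Quaas \cite{DPPQ26} then found the Serrin exponent of an arbitrary finite sum. Their proof of nonexistence combines comparison and strong minimum principles, truncated powers, two Hadamard-type estimates and a contact estimate. Their proof of existence rests on the fundamental solution computed in \cite{DPQ26} and on estimates for principal values. Zhu \cite{Zhu26} added the endpoint, using their minimum principle and contact estimate together with two further barriers.

\medskip
\noindent\textbf{Aim of this paper.} We give a short, self-contained proof of the dichotomy of \cite{DPPQ26}. The problem is
\begin{equation}\label{eq:LE}
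\Lc u\coloneqq\sum_{i=1}^n(-\Delta_{p_i})^{s_i}u=u^q\quad\text{in }\RN,
\end{equation}
and the relevant exponents are
\[
\kappa_i\coloneqq\frac{N-s_ip_i}{p_i-1},\qquad\kb\coloneqq\max_{1\le i\le n}\kappa_i,\qquad\qL\coloneqq\frac N\kb.
\]

\medskip
\noindent\textbf{Main result.} Weak super-solutions and the class \(\DL(\RN)\) are defined in Section~\ref{sec:prelim}, as in \cite{DPPQ26}.

\begin{theorem}[Sharp dichotomy]\label{thm:main}
Assume that \(N\ge2\), and that \(s_i\in(0,1]\), \(p_i\in(1,\infty)\) and \(s_ip_i<N\) for \(i=1,\dots,n\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(0<q\le\qL\), every non-negative weak super-solution \(u\in\DL(\RN)\) of \eqref{eq:LE} vanishes almost everywhere. In particular, \(u\equiv0\) if \(u\) is continuous.
\item If \(q>\qL\) and \(A>0\), then \(W(x)=A(\lambda+|x|)^{-N/q}\) is a positive weak super-solution of \eqref{eq:LE} for all sufficiently large \(\lambda\).
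\end{enumerate}
\end{theorem}

This contains \cite[Theorem~1.1]{DPPQ26}, where part (i) is stated for continuous \(u\) and \(q<\qL\), and \cite[Theorem~1.1]{Zhu26}, which is part (i) for continuous \(u\) and \(q=\qL\). Beyond mollification and the chain rule in Sobolev spaces, the proof uses only calculus and the basic theorems of integration.

\medskip

For part (i) we test the inequality with a compactly supported truncation of
\begin{equation}\label{eq:idea}
(M-u)_+\exp\left(-\frac{|x|}R-G(u)\right),
\end{equation}
where \(G\) is increasing, concave and bounded. The exponential can increase together with \(u\) only where \(G(u)\) varies more slowly than \(|x|/R\). This bounds every summand of \(\Lc\), local or not, by an integral that contains no gradient, no difference and no tail (Proposition~\ref{prop:test}). The factor \((M-u)_+\) costs nothing, because it decreases with \(u\). It confines the estimate to \(\{u<M\}\), where higher powers of \(u\) are controlled by lower ones, and so the different homogeneities cause no trouble.

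The method is that of Mitidieri and Pohozaev \cite{MP99}. So is the way we conclude, by proving first that the reaction is integrable and then that its integral vanishes. Nonlocal estimates for test functions that decrease with \(u\) appear in \cite{DKP14}. The closest earlier argument is that of Kim and Lee \cite{KL26b}, who also observed that only the pairs of points where \(u\) and the cut-off vary in the same direction need to be estimated. They use Picone inequalities and an iteration when \(q\le p-1\), and a Caccioppoli estimate followed by a second test when \(q>p-1\). In a sum, both cases may occur at once. What we add is the choice \eqref{eq:idea}, which needs no such distinction.

\medskip

For part (ii) we keep the form of the barrier in \cite{DPPQ26} and the idea, taken from there, of absorbing the negative terms by making \(\lambda\) large. We estimate the barrier by pairing each point with its inverse in a sphere, after a symmetric truncation of the kernel. Frank and Seiringer \cite{FS08} used this device for powers of \(|x|\); see also \cite[Appendix~A]{BMS16} and \cite[Lemma~2.3]{Zhu26}. As in \cite{DPQ26,DPPQ26}, we also touch the barrier from above by a power. Since only a lower bound is needed, we never have to show that a principal value exists. We use just the decay rate \(N/q\); other admissible rates are described in \cite[Theorem~4.2]{DPPQ26}.

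\medskip
\noindent\textbf{Plan of the paper.} Section~\ref{sec:prelim} contains the definitions. The barrier is estimated in Section~\ref{sec:barrier}, and part (ii) is deduced in Section~\ref{sec:existence}. Part (i) is proved in Section~\ref{sec:liouville}, which depends only on Section~\ref{sec:prelim}. Section~\ref{sec:examples} illustrates the two arguments.

%=====================================================================
\section{Preliminaries and notation}\label{sec:prelim}

The hypotheses of Theorem~\ref{thm:main} on \(N\), \(s_i\) and \(p_i\) are in force throughout. When only one summand is involved we write \((s,p)\) for \((s_i,p_i)\). Balls \(B_\rho\) are centered at the origin, \(t_+\coloneqq\max\{t,0\}\), and \(c,C\) are positive constants that may change from line to line.

\subsection{Function spaces, forms and weak solutions}
A function \(u\) belongs to \(\DL(\RN)\) if \(u\in W^{s_i,p_i}_\loc(\RN)\) for every \(i\), and
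\[
\int_{\RN}\frac{|u(y)|^{p_i-1}}{(1+|y|)^{N+s_ip_i}}\,dy<\infty\qquad\text{whenever }s_i<1.
\]
This class contains the bounded Lipschitz functions. The forms of the summands are
\begin{align*}
\E_{p,s}(u,\varphi)&\coloneqq\iint_{\RN\times\RN}\frac{\Psi_p(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{N+sp}}\,dx\,dy\qquad(0<s<1),\\
\E_{p,1}(u,\varphi)&\coloneqq\int_{\RN}|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\,dx.
\end{align*}

\begin{definition}[Weak super-solutions]
A non-negative \(u\in\DL(\RN)\) with \(u^q\in L^1_\loc(\RN)\) is a \emph{weak super-solution} of \eqref{eq:LE} if
\begin{equation}\label{eq:weak}
\sum_{i=1}^n\E_{p_i,s_i}(u,\varphi)\ge\int_{\RN}u^q\varphi\,dx
\end{equation}
for all non-negative \(\varphi\in C_c^\infty(\RN)\).
\end{definition}

\subsection{Properties of the forms}
Let \(u\in\DL(\RN)\), and let \(\psi\in W^{s,p}(\RN)\) vanish outside \(B_\rho\). Then \(\E_{p,s}(u,\psi)\) converges absolutely, and
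\begin{equation}\label{eq:cont}
|\E_{p,s}(u,\psi)|\le C_{u,\rho}\,\|\psi\|_{W^{s,p}(\RN)}.
\end{equation}
For \(s=1\) this is H\"older's inequality. For \(s<1\), H\"older's inequality handles \(B_{2\rho}\times B_{2\rho}\). Since \(|x-y|\ge c_\rho(1+|y|)\) for \(x\in B_\rho\) and \(y\notin B_{2\rho}\), the remaining pairs contribute at most
\[
C_\rho\int_{B_\rho}|\psi(x)|\int_{\RN}\frac{|u(x)|^{p-1}+|u(y)|^{p-1}}{(1+|y|)^{N+sp}}\,dy\,dx\le C_{u,\rho}\|\psi\|_{L^p(\RN)}.
\]

\begin{lemma}[Admissible test functions]\label{lem:adm}
Let \(u\) be a non-negative weak super-solution of \eqref{eq:LE}. Let \(\Phi\colon\RN\times[0,\infty)\to[0,\infty)\) be bounded and Lipschitz, with \(\Phi(x,t)=0\) for \(|x|\ge\rho\). Then \(\varphi(x)\coloneqq\Phi(x,u(x))\) lies in \(W^{s_i,p_i}(\RN)\) for every \(i\) and satisfies \eqref{eq:weak}.
\end{lemma}

\begin{proof}
The function \(\varphi\) is bounded, has compact support and satisfies \(|\varphi(x)-\varphi(y)|\le C(|x-y|+|u(x)-u(y)|)\). This gives the first assertion. Its mollifications are non-negative, are supported in a fixed ball, and converge to \(\varphi\) almost everywhere and in each \(W^{s_i,p_i}(\RN)\). We pass to the limit in \eqref{eq:weak} by \eqref{eq:cont} on the left and by Fatou's lemma on the right.
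\end{proof}

We shall also use that, for \(0<s<1\) and \(R>0\), polar coordinates give
\begin{equation}\label{eq:kernel}
\int_{\RN}\min\left\{1,\frac{|z|}R\right\}^p\frac{dz}{|z|^{N+sp}}=\frac{|S^{N-1}|}{ps(1-s)}\,R^{-sp}.
\end{equation}

%=====================================================================
\section{The barrier estimate}\label{sec:barrier}

Each summand of \(\Lc\), applied to \((1+|x|)^{-\kappa}\), is bounded from below by a multiple of the same function \((1+|x|)^{-N}\). Only the sign of the multiple depends on the summand.

\begin{proposition}[Weak lower bound]\label{prop:barrier}
Let \(\kappa>0\), \(w(x)\coloneqq(1+|x|)^{-\kappa}\) and \(\kappa_*\coloneqq\frac{N-sp}{p-1}\). There is a real number \(\cc=\cc(N,s,p,\kappa)\), positive if \(\kappa<\kappa_*\), such that
\[
\E_{p,s}(w,\varphi)\ge\cc\int_{\RN}\frac{\varphi(x)}{(1+|x|)^N}\,dx\qquad\text{for all non-negative }\varphi\in C_c^\infty(\RN).
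\]
\end{proposition}

\begin{proof}
We write \(r=|x|\) and \(w(x)=w(r)\), and set \(a\coloneqq(p-1)(\kappa_*-\kappa)=N-sp-\kappa(p-1)\).

If \(s=1\), the field \(|\nabla w|^{p-2}\nabla w=-\kappa^{p-1}(1+r)^{-(\kappa+1)(p-1)}x/r\) belongs to \(W^{1,1}_\loc(\RN)\), because \(N\ge2\). So we may integrate by parts, and the claim follows from
\[
-\Delta_pw=\kappa^{p-1}(1+r)^{a-N}\left(a+\frac{N-1}r\right)\ge\kappa^{p-1}a\,(1+r)^{-N},
\]
which holds for either sign of \(a\). From now on \(s<1\).

\medskip
\noindent{\bf\emph{Step 1}:} Truncation. For \(1<\theta<2\) let \(S_\theta\) be the symmetric set of pairs \((x,y)\) with \(|y|>\theta|x|\) or \(|x|>\theta|y|\), and let
\[
T_\theta(x)\coloneqq\int_{\{y:\,(x,y)\in S_\theta\}}\frac{\Psi_p(w(x)-w(y))}{|x-y|^{N+sp}}\,dy\qquad(x\ne0).
\]
On \(S_\theta\) we have \(|x-y|\ge(1-\theta^{-1})|x|\). Hence the integral of the absolute value is at most \(C_\theta|x|^{-sp}\), which is locally integrable. By Fubini's theorem and symmetry, the part of \(\E_{p,s}(w,\varphi)\) that comes from \(S_\theta\) equals \(2\int T_\theta\varphi\,dx\). As \(\theta\downarrow1\) the sets \(S_\theta\) exhaust \(\RN\times\RN\) up to a null set, so this part tends to \(\E_{p,s}(w,\varphi)\). It is therefore enough to prove \(2T_\theta\ge\cc\,(1+r)^{-N}\) with \(\cc\) independent of \(\theta\).

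\medskip
\noindent{\bf\emph{Step 2}:} Inversion. Let \(x=r\xi\) with \(|\xi|=1\), and write \(\tau=|z|\). Where \(|y|>\theta r\) we substitute \(y=rz\). Where \(|y|<r/\theta\) we substitute \(y=rz/\tau^2\), for which \(dy=r^N\tau^{-2N}dz\) and \(|x-y|=r|\xi-z|/\tau\). This gives
\begin{equation}\label{eq:inv}
T_\theta(x)=r^{-sp}\int_{\{|z|>\theta\}}\frac{H(|z|)}{|\xi-z|^{N+sp}}\,dz,
\end{equation}
where
\[
H(\tau)\coloneqq\bigl(w(r)-w(r\tau)\bigr)^{p-1}-\tau^{sp-N}\bigl(w(r/\tau)-w(r)\bigr)^{p-1}.
\]
Set \(k\coloneqq\frac{\kappa r}{1+r}\). The weighted inequality of arithmetic and geometric means, \(\frac{1+rt}{1+r}\ge t^{r/(1+r)}\), says that \(w(rt)\le w(r)t^{-k}\) for all \(t>0\). Using it with \(t=1/\tau\) and then with \(t=\tau\), we find
\[
w(r/\tau)-w(r)\le\tau^k\bigl(w(r)-w(r)\tau^{-k}\bigr)\le\tau^k\bigl(w(r)-w(r\tau)\bigr).
\]
Consequently,
\begin{equation}\label{eq:H}
H(\tau)\ge\bigl(w(r)-w(r\tau)\bigr)^{p-1}\left(1-\tau^{(p-1)(k-\kappa_*)}\right)\qquad\text{for }\tau>1.
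\end{equation}

\medskip
\noindent{\bf\emph{Step 3}:} The case \(\kappa<\kappa_*\). Since \(k<\kappa\), \eqref{eq:H} gives \(H\ge0\). For \(\tau>2+1/r\) we have \(w(r\tau)\le2^{-\kappa}w(r)\), and the last factor in \eqref{eq:H} is at least \(1-2^{-a}>0\). Thus \(H(\tau)\ge c\,w(r)^{p-1}\) for such \(\tau\). Keeping only this region in \eqref{eq:inv} and using \(|\xi-z|\le2|z|\), we obtain
\[
T_\theta(x)\ge c\,r^{-sp}w(r)^{p-1}\left(2+\frac1r\right)^{-sp}\ge c\,(1+r)^{a-N}\ge c\,(1+r)^{-N}.
\]

\medskip
\noindent{\bf\emph{Step 4}:} The case \(\kappa\ge\kappa_*\). If \(r\le\kappa_*/\kappa\), then \(k\le\kappa_*\), and \(T_\theta(x)\ge0\) by \eqref{eq:H}. So it suffices to show that \(T_\theta(x)\ge-Cr^{-N}\). Note that now \(w(t)^{p-1}\le t^{sp-N}\) for all \(t>0\). If \(\tau>2\), the definition of \(H\) gives
\[
H(\tau)\ge-\tau^{sp-N}w(r/\tau)^{p-1}\ge-r^{sp-N}.
\]
If \(1<\tau\le2\), then \(w(r)-w(r\tau)\le\kappa(\tau-1)w(r)\), and the last factor in \eqref{eq:H} is at least \(1-\tau^{(p-1)\kappa}\ge-C(\tau-1)\). Hence \(H(\tau)\ge-Cr^{sp-N}(\tau-1)^p\). Since \(\tau-1\le|\xi-z|\), in both ranges
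\[
H(|z|)\ge-Cr^{sp-N}\min\{1,|\xi-z|\}^p,
\]
and \eqref{eq:inv} and \eqref{eq:kernel} yield \(T_\theta(x)\ge-Cr^{-N}\).
\end{proof}

%=====================================================================
\section{Existence of super-solutions}\label{sec:existence}

With the decay rate \(N/q\), the reaction \(W^q\) has exactly the profile that appears in Proposition~\ref{prop:barrier}. It remains to compare two numbers.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(ii)}]
Let \(\kappa\coloneqq N/q\), so that \(\kappa<\kb\), and let \(\cc_i\) be the constant of Proposition~\ref{prop:barrier} for \((s_i,p_i)\). The function \(W(x)=A\lambda^{-\kappa}w(x/\lambda)\) is positive, bounded and Lipschitz. For non-negative \(\varphi\in C_c^\infty(\RN)\), a change of variables gives
\begin{align*}
\E_{p_i,s_i}(W,\varphi)&=(A\lambda^{-\kappa})^{p_i-1}\lambda^{N-s_ip_i}\,\E_{p_i,s_i}\bigl(w,\varphi(\lambda\,\cdot)\bigr)\\
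&\ge\cc_iA^{p_i-1}\lambda^{(p_i-1)(\kappa_i-\kappa)}\int_{\RN}\frac{\varphi(x)}{(\lambda+|x|)^N}\,dx.
\end{align*}
Since \(W^q=A^q(\lambda+|x|)^{-N}\), the function \(W\) satisfies \eqref{eq:weak} as soon as
\begin{equation}\label{eq:absorb}
\sum_{i=1}^n\cc_iA^{p_i-1}\lambda^{(p_i-1)(\kappa_i-\kappa)}\ge A^q.
\end{equation}
As \(\lambda\to\infty\), the terms with \(\kappa_i\le\kappa\) stay bounded. Those with \(\kappa_i>\kappa\) have \(\cc_i>0\) and tend to \(+\infty\), and there is at least one of them. Hence \eqref{eq:absorb} holds for all large \(\lambda\).
\end{proof}

%=====================================================================
\section{The Liouville-type theorem}\label{sec:liouville}

Let \(u\) be a non-negative weak super-solution of \eqref{eq:LE}. We fix \(M>0\) and write
\[
\chi(t)\coloneqq(M-t)_+,\qquad d\nu_R\coloneqq\chi(u(x))\,e^{-|x|/R}\,dx\qquad(R>0).
\]
The measure \(\nu_R\) is carried by \(\{u<M\}\), and its total mass is at most \(CMR^N\).

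\subsection{The test function}

\begin{proposition}[Integral estimate]\label{prop:test}
Let \(G\in C^1([0,\infty))\) be concave, with \(0\le G\le1\) and \(G'>0\). Then, for every \(R>0\),
\begin{equation}\label{eq:test}
\int_{\RN}u^q\,d\nu_R\le C\sum_{i=1}^nR^{-s_ip_i}\int_{\RN}G'(u)^{1-p_i}\,d\nu_R,
\end{equation}
where \(C\) depends only on \(N\) and on the pairs \((s_i,p_i)\).
\end{proposition}

\begin{proof}
For \(\delta\in(0,1)\) let
\[
\eta(x)\coloneqq\exp\left(-\frac{|x|}R-G(u(x))\right),\qquad\varphi\coloneqq\chi(u)\,(\eta-\delta)_+.
\]
Since \(G\) is Lipschitz and \(\varphi=0\) for \(|x|\ge R\log(1/\delta)\), Lemma~\ref{lem:adm} applies to \(\varphi\). We claim that each summand satisfies
\begin{equation}\label{eq:single}
\E_{p,s}(u,\varphi)\le C(N,s,p)\,R^{-sp}\int_{\RN}G'(u)^{1-p}\,d\nu_R.
\end{equation}
Granting this, we insert \(\varphi\) in \eqref{eq:weak} and let \(\delta\downarrow0\). Monotone convergence and the bound \(\eta\ge e^{-1}e^{-|x|/R}\) give \eqref{eq:test}.

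\medskip
\noindent{\bf\emph{Case \(s=1\)}:} Almost everywhere in \(\{\eta\le\delta\}\) we have \(\nabla\varphi=0\). In \(\{\eta>\delta\}\), the chain rule and the inequality \(\nabla u\cdot\nabla(\chi(u))\le0\) give
\[
|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\le\chi(u)\,\eta\,|\nabla u|^{p-1}\left(\frac1R-G'(u)|\nabla u|\right).
\]
The right-hand side can be positive only where \(|\nabla u|<1/(RG'(u))\). So it is at most \(\chi(u)e^{-|x|/R}R^{-p}G'(u)^{1-p}\), and \eqref{eq:single} follows.

\medskip
\noindent{\bf\emph{Case \(s<1\)}:} By symmetry, \(\E_{p,s}(u,\varphi)\) is twice the integral over the pairs with \(u(x)>u(y)\). For such a pair \(\chi(u(x))\le\chi(u(y))\), and therefore
\[
\varphi(x)-\varphi(y)\le\chi(u(x))\,\bigl(\eta(x)-\eta(y)\bigr)_+.
\]
Thus a positive contribution requires \(\eta(x)>\eta(y)\). In that case the two numbers
\[
a\coloneqq G(u(x))-G(u(y)),\qquad b\coloneqq\log\frac{\eta(x)}{\eta(y)}
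\]
are positive, and \(a+b=(|y|-|x|)/R\). Neither \(a\) nor \(1-e^{-b}\) exceeds \(1\), so both are at most \(m\coloneqq\min\{1,|x-y|/R\}\). Using the concavity of \(G\) in the first inequality, we get
\[
u(x)-u(y)\le\frac a{G'(u(x))}\le\frac m{G'(u(x))},\qquad\eta(x)-\eta(y)=\eta(x)(1-e^{-b})\le e^{-|x|/R}\,m.
\]
Hence every pair with \(u(x)>u(y)\) satisfies
\[
\Psi_p(u(x)-u(y))\,(\varphi(x)-\varphi(y))\le G'(u(x))^{1-p}\,\chi(u(x))\,e^{-|x|/R}\,m^p.
\]
We divide by \(|x-y|^{N+sp}\) and integrate, first in \(y\) by means of \eqref{eq:kernel} and then in \(x\). This proves \eqref{eq:single}.
\end{proof}

\subsection{Proof of the Liouville-type theorem}
We now choose \(G\) so that it varies at the height \(R^{-\kb}\).

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(i)}]
Put \(\sigma_i\coloneqq s_ip_i/\kb\) and \(\alpha\coloneqq\min_is_i/\kb\). From \(\kb\ge\kappa_i\) and \(q\le N/\kb\) we have, for every \(i\),
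\begin{equation}\label{eq:exps}
\kb(p_i-1)+s_ip_i\ge N,\qquad p_i-1+\sigma_i\ge q,\qquad\sigma_i-\alpha(p_i-1)\ge\alpha.
\end{equation}
For \(\varepsilon>0\) and \(R\ge1\) let
\[
h\coloneqq\varepsilon R^{-\kb},\qquad G(t)\coloneqq1-\left(1+\frac th\right)^{-\alpha},\qquad\text{so that}\quad\frac1{G'(t)}=\frac h\alpha\left(1+\frac th\right)^{1+\alpha}.
\]
This \(G\) is allowed in Proposition~\ref{prop:test}. The constants below may depend on \(M\), but not on \(\varepsilon\) or \(R\).

\medskip
\noindent{\bf\emph{Step 1}:} Splitting at the height \(h\). Where \(u\le h\), the first inequality in \eqref{eq:exps} gives
\[
R^{-s_ip_i}G'(u)^{1-p_i}\le CR^{-s_ip_i}h^{p_i-1}\le C\varepsilon^{p_i-1}R^{-N}.
\]
Where \(h<u<M\), we write \(R^{-s_ip_i}=(h/\varepsilon)^{\sigma_i}\), and the other two inequalities give
\[
R^{-s_ip_i}G'(u)^{1-p_i}\le C\varepsilon^{-\sigma_i}u^{p_i-1+\sigma_i}\left(\frac hu\right)^{\sigma_i-\alpha(p_i-1)}\le C\varepsilon^{-\sigma_i}u^q\left(\frac hu\right)^\alpha.
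\]
Since \(\nu_R(\RN)\le CR^N\), it follows from \eqref{eq:test} that
\begin{equation}\label{eq:final}
\int_{\RN}u^q\,d\nu_R\le C\sum_{i=1}^n\varepsilon^{p_i-1}+C\left(\sum_{i=1}^n\varepsilon^{-\sigma_i}\right)\int_{\{u>h\}}u^q\left(\frac hu\right)^\alpha d\nu_R.
\end{equation}

\medskip
\noindent{\bf\emph{Step 2}:} Large \(\varepsilon\). The left-hand side of \eqref{eq:final} is finite, because \(u^q\chi(u)\) is bounded. Fix \(\varepsilon\) so large that \(C\sum_i\varepsilon^{-\sigma_i}\le\frac12\). Then the last term can be absorbed, and \(\int u^q\,d\nu_R\) is bounded independently of \(R\). Letting \(R\to\infty\), we obtain \(u^q\chi(u)\in L^1(\RN)\).

\medskip
\noindent{\bf\emph{Step 3}:} Small \(\varepsilon\). Now fix any \(\varepsilon>0\) and let \(R\to\infty\) in \eqref{eq:final}. Then \(h\to0\), so the last integral tends to \(0\) by dominated convergence, with majorant \(u^q\chi(u)\). Therefore
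\[
\int_{\RN}u^q(M-u)_+\,dx\le C\sum_{i=1}^n\varepsilon^{p_i-1}.
\]
Letting \(\varepsilon\to0\), we see that \(\{0<u<M\}\) has measure zero. As \(M\) is arbitrary, \(u=0\) almost everywhere.
\end{proof}

\begin{remark}[Weights and kernels]
Both parts of the proof are unchanged if the summands of \(\Lc\) are multiplied by positive constants. In part (i), the kernel of a fractional summand may also be replaced by any measurable symmetric \(K_i\) with \(0\le K_i(x,y)\le\Lambda|x-y|^{-N-s_ip_i}\), since only this bound and the symmetry enter \eqref{eq:cont} and \eqref{eq:single}. For one operator, this statement is due to Kim and Lee \cite[Theorem~1.1]{KL26b}.
\end{remark}

%=====================================================================
\section{Examples}\label{sec:examples}

We trace the proof for two operators considered in \cite[Section~6]{DPPQ26}.

\begin{example}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
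\item \emph{Absorption.} For \(-\Delta+(-\Delta)^{1/2}\) in \(\R^3\), the decay exponents are \(1\) and \(2\), and \(\qL=\frac32\). With \(q=2\) and \(A=1\), condition \eqref{eq:absorb} reads
\[
-\tfrac34\lambda^{-1/2}+\cc_2\lambda^{1/2}\ge1,\qquad\cc_2>0.
\]
So \((\lambda+|x|)^{-3/2}\) is a super-solution for large \(\lambda\), although the Laplacian contributes a negative term.

\item \emph{The role of the factor \((M-u)_+\).} For \(-\Delta+(-\Delta_3)^{1/3}+(-\Delta)^{3/4}\) in \(\R^5\), we have \(\kb=\frac72\) and \(\qL=\frac{10}7\). If \(1<q\le\frac{10}7\), then \(q>p_i-1\) for the two linear summands, while \(q<p_2-1\). The powers \(p_i-1+\sigma_i\) in \eqref{eq:exps} are \(\frac{11}7\), \(\frac{16}7\) and \(\frac{10}7\). On \(\{u<M\}\), all three of these powers of \(u\) are bounded by a multiple of \(u^q\).
\end{enumerate}
\end{example}

\end{document}
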